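\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{mathabx}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{thmint}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{constants}{Constants}

\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
\newcommand{\orth}{\perp}
\newcommand{\trans}{\pitchfork}
\newcommand{\CC}{\mathcal C}
\newcommand{\s}{\mathfrak S}
\newcommand{\RR}{\mathfrak R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cay}{Cay}
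\newenvironment{subproof}{\smallskip\noindent\emph{Proof of Claim.}}{\hfill$\diamondsuit$\par\medskip}

\title[Descent of quasi-isometries]{Descent of quasi-isometries without equivariance, acylindrical hyperbolicity, and Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quasi-isometry between hierarchically hyperbolic groups (HHGs) with unbounded products always induces a quasi-isometry between their maximal hyperbolic spaces. Goldsborough, Hagen, Petyt and Sisto obtained this for well-behaved structures. We need no such condition, nor do we need the structures to be invariant under the groups. It follows that every group quasi-isometric to an acylindrically hyperbolic HHG is acylindrically hyperbolic, and that tame quasi-homogeneous Markov chains on such groups make linear progress.

We also show that linear progress fails without quasi-homogeneity, even on a right-angled Artin group. This answers a question of Goldsborough and Sisto.
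\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hierarchically hyperbolic space (HHS) $(X,\s)$ comes with a projection $\pi_S$ to a \emph{maximal hyperbolic space} $\CC S$, which for a mapping class group is the curve graph. This paper concerns the question of when quasi-isometries of $X$ descend to $\CC S$. Goldsborough, Hagen, Petyt and Sisto proved that they do when $X$ is a \emph{well-behaved} hierarchically hyperbolic group (HHG) \cite[Thm~1]{GHPS}, and they drew consequences for acylindrical hyperbolicity and for Markov chains.

Their hypothesis has two parts \cite[Def.~6.9]{GHPS}. The first is that the structure is normalised, which we assume throughout, and has \emph{unbounded products}. Every HHG has such a structure \cite{ABD}. The second is a condition on each domain $U$, which says roughly that segments in the direction of $U$ extend to uniform biinfinite quasigeodesics. This is not among the axioms of an HHG. For general spaces it cannot be dropped, because of logarithmic spirals in the universal cover of a plane with a square removed \cite[Ex.~6.12]{GHPS}.

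Our main result is that for groups the second condition is unnecessary. In fact the group does not have to preserve the hierarchical structure at all. The following is a special case of Theorem~\ref{thm:descent}.

\begin{thmint}\label{thmi:descent}
Let $G$ and $H$ be finitely generated groups, and let $(G,\s)$ and $(H,\mathfrak T)$ be any HHS structures with unbounded products on the underlying metric spaces, with maximal hyperbolic spaces $\CC S$ and $\CC T$. For every $\nu$ there exists $\lambda$ such that each $\nu$--quasi-isometry $f:G\to H$ induces a $\lambda$--quasi-isometry $\bar f:\CC S\to\CC T$, with $\pi_Tf$ and $\bar f\pi_S$ at distance at most $\lambda$.
\end{thmint}

Unbounded products cannot be omitted. The free group $\langle a,b\rangle$ has an HHG structure in which $\CC S$ is obtained by coning off the cosets of $\langle a\rangle$, and the automorphism exchanging $a$ and $b$ does not descend. However, unbounded products can be arranged in any HHS with the \emph{bounded domain dichotomy} \cite[Thm~3.7]{ABD}. So Theorem~\ref{thmi:descent} attaches to every HHG a hyperbolic space that depends only on its quasi-isometry type. By Russell's appendix to \cite{GHPS}, this space is a complete quasi-isometry invariant among HHGs for which it is one-ended.

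We should say that the familiar HHGs do have well-behaved structures, as noted in \cite{GHPS}, and we do not know whether some HHG has none. Theorem~\ref{thmi:descent} covers the whole class regardless. It also covers structures with no symmetry, for instance ones in which every unbounded $\CC U$ other than $\CC S$ is a ray.

\subsection*{Quasi-isometry invariance of acylindrical hyperbolicity}

Whether acylindrical hyperbolicity is preserved by quasi-isometries was asked in \cite[Problem~9.1]{DGO}. A positive answer when one of the groups is a well-behaved HHG is given by \cite[Thm~2]{GHPS}; see \cite[Thm~7.12]{GHPS} for a variant in which every $\CC U$ has cobounded isometry group. Being an HHG is itself not a quasi-isometry invariant \cite{PS}, even up to finite index \cite{Button}, whereas the hypothesis of the next theorem is. Recall that a group is \emph{wide} if none of its asymptotic cones has a cut-point.

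\begin{thmint}\label{thmi:acyl}
If a finitely generated group is an HHS with the bounded domain dichotomy, then it is virtually cyclic, wide, or acylindrically hyperbolic. In particular, every finitely generated group quasi-isometric to an acylindrically hyperbolic HHG is acylindrically hyperbolic.
\end{thmint}

For HHGs the trichotomy is known \cite{BHS1,DHS}, by arguments that start from the action on the structure. Here no action on a hyperbolic space is given, and we obtain one from Theorem~\ref{thmi:descent}.

\subsection*{Markov chains}

Tame Markov chains were introduced by Goldsborough and Sisto \cite{GS} as a substitute for random walks that can be transported by quasi-isometries; see Section~\ref{subsec:markov} for definitions. Combining Theorem~\ref{thmi:descent} with the criterion \cite[Thm~5.1]{GHPS} extends the hierarchically hyperbolic case of \cite[Thm~3]{GHPS} as follows.

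\begin{thmint}\label{thmi:progress}
Let $G$ be a finitely generated acylindrically hyperbolic group, and let $(G,\s)$ be an HHS structure with unbounded products. Every tame quasi-homogeneous Markov chain on $G$ makes linear progress with exponential decay in $\CC S$.
\end{thmint}

In \cite[Question~1.3]{GS} it is asked whether all tame Markov chains make linear progress for non-elementary acylindrical actions, and whether this holds at least for HHGs. The answer to both questions is no, and quasi-homogeneity cannot be removed from Theorem~\ref{thmi:progress}.

\begin{thmint}\label{thmi:example}
There is an acylindrically hyperbolic right-angled Artin group $G$, with a subgroup $H\cong F_2\times F_2$, such that for every $\eta>0$ some tame Markov chain on $G$ satisfies
\[
\frac1N\sum_{n=0}^{N-1}\mathbb P\big[w^1_n\in H\big]\,\ge\,1-\eta\qquad\text{for all }N\ge1.
\]
For $\eta<1$, this chain does not make linear progress in any hyperbolic space on which $G$ acts acylindrically. It is the simple random walk on a graph of bounded degree, obtained from a Cayley graph of $G$ by adding edges between points at bounded distance.
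\end{thmint}

\subsection*{Questions}

We have not been able to remove the bounded domain dichotomy. Also, for the action built in Theorem~\ref{thm:action} we prove only that every loxodromic element is WPD.

\begin{question}
Does the trichotomy of Theorem~\ref{thmi:acyl} hold for every finitely generated group that is an HHS? Does it hold for every group quasi-isometric to a cocompact CAT(0) cube complex?
\end{question}

\begin{question}
Is the action in Theorem~\ref{thm:action} always acylindrical?
\end{question}

\subsection*{Outline of paper and proofs}

Section~\ref{sec:background} fixes notation and states the facts about HHSs that we use. The proof in \cite{GHPS} repeatedly applies the structure theory of top-dimensional quasiflats \cite{BHS3} in a sequence of factored spaces. Ours uses neither that theory nor factored spaces.

In Section~\ref{sec:detours} we show that points that are close in $\CC S$ are joined by a short chain of product regions. The task is therefore to bound the projection to $\CC T$ of the image of a product region $P_U$. We also introduce \emph{linked} subsets, which can be joined at every large scale by a path of linear length that stays linearly far from the basepoint. Linking is preserved by quasi-isometries, and it keeps projections to the maximal hyperbolic space close together.

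Section~\ref{sec:taut} deals with \emph{taut} quasiflats, which are those that cannot be pushed off themselves. This is an elementary variant of the Morse quasiflats of Huang, Kleiner and Stadler \cite{HKS}. A taut quasiflat of dimension at least two has bounded projection to $\CC S$, and if it has a large projection to $\CC V$ then it is linked to $P_V$.

In Section~\ref{sec:boxes} we find large taut boxes near every point of $P_U$. These might not extend to quasiflats inside $P_U$, which is the difficulty that the well-behaved hypothesis avoids. The main new point, in Section~\ref{sec:descent}, is that such an extension is not needed. In a Cayley graph, compactness shows that the central part of a large taut box extends to \emph{some} taut quasiflat. We have no description of this quasiflat, but Section~\ref{sec:taut} forces it to be linked to $P_U$, and that is enough.

Theorem~\ref{thmi:acyl} is proved in Section~\ref{sec:acyl}, and Theorems~\ref{thmi:progress} and~\ref{thmi:example} in Section~\ref{sec:markov}. The proof of Theorem~\ref{thmi:example} is independent of the rest of the paper.

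\section{Background and conventions}\label{sec:background}

\subsection{Coarse geometry}

A map $f$ is \emph{$K$--coarsely Lipschitz} if $d(fx,fy)\le Kd(x,y)+K$ for all $x,y$. It is a \emph{$K$--quasi-isometric embedding} if also $d(fx,fy)\ge d(x,y)/K-K$, and a \emph{$K$--quasi-isometry} if moreover its image is $K$--dense. Such constants are always at least $1$. We identify a connected graph with its vertex set, and give each finitely generated group a word metric.

Both $\Z^k$ and $\mathbb R^k$ carry the supremum norm $|\cdot|$, which makes $\Z^k$ a graph. We write $B(z,s)=\{t\in\Z^k:|t-z|\le s\}$. A \emph{$K$--quasiflat} of dimension $k$ is a $K$--quasi-isometric embedding of $\Z^k$, or its image.

Hyperbolic spaces are geodesic. We use the following standard facts.

\begin{lemma}\label{lem:hyp}
For each $\delta$ there exists $C$ such that any closest-point projection $p$ to a geodesic segment $\gamma$ in a $\delta$--hyperbolic space has these properties.
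\begin{enumerate}
\item The map $p$ is $C$--coarsely Lipschitz.
\item If $d(p(a),p(b))\ge C$, then every geodesic $[a,b]$ passes within $C$ of both $p(a)$ and $p(b)$.
\item For all $a,b$, the set $p([a,b])$ lies within $C$ of the subsegment of $\gamma$ between $p(a)$ and $p(b)$.
\end{enumerate}
\end{lemma}

\subsection{Hierarchically hyperbolic spaces}

We use \cite[Def.~1.1]{BHS2}. Thus an HHS $(X,\s)$ has a set $\s$ of \emph{domains}, with relations of nesting $\nest$, orthogonality $\orth$ and transversality $\trans$, and with a $\nest$--maximal element $S$. If $V\nest U$ and $U\orth W$, then $V\orth W$. Each domain $W$ has a hyperbolic space $\CC W$ and a projection $\pi_W:X\to\CC W$. We put
\[
\RR(V)\,=\,\{W\in\s\,:\,V\pnest W\text{ or }V\trans W\},
\]
which is the set of $W$ for which the relative projection $\rho^V_W$ is a bounded subset of $\CC W$. After changing constants, we take $\pi_W(x)$ and $\rho^V_W$ to be points. We write $d_W(x,y)$ for the distance between $\pi_W(x)$ and $\pi_W(y)$, and $[x,y]_W$ for a geodesic joining them.

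All our HHSs are \emph{normalised}, meaning that the $\pi_W$ are uniformly coarsely surjective. A domain $W$ is \emph{unbounded} if $\CC W$ is. The \emph{bounded domain dichotomy} asks for a common bound on the diameters of the bounded $\CC W$. It holds for HHGs, which have finitely many orbits of domains. As in \cite{GHPS}, an HHS has \emph{unbounded products} if it has the bounded domain dichotomy and every unbounded domain other than $S$ is orthogonal to an unbounded domain. By \cite[Thm~3.7]{ABD}, a space that has an HHS structure with the bounded domain dichotomy also has one with unbounded products.

HHS structures pull back along quasi-isometries without changing the domains or their hyperbolic spaces. Until the end of Section~\ref{sec:boxes}, we fix an HHS $(X,\s)$ with unbounded products, where $X$ is a connected graph with a basepoint $o$. A constant is \emph{uniform} if it depends only on $(X,\s)$. There is a uniform integer $E\ge1$ for which the following hold. The references are to \cite{BHS2}.

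\begin{enumerate}
\item[(H1)] Each $\CC W$ is $E$--hyperbolic, and has diameter at most $E$ if it is bounded. Each $\pi_W$ is $E$--coarsely Lipschitz with $E$--dense image. Any $\nest$--chain, and any set of pairwise orthogonal domains, has at most $E$ elements (Def.~1.1, Lem.~2.1).

\item[(H2)] If $d_V(x,y)>E$ and $W\in\RR(V)$, then every geodesic $[x,y]_W$ passes within $E$ of $\rho^V_W$ (the consistency and bounded geodesic image axioms).

\item[(H3)] \emph{Distance formula} (Thm~4.5). For each $s\ge E$, the distance $d(x,y)$ agrees with the sum of those $d_W(x,y)$ that are at least $s$, up to multiplicative and additive errors depending on $s$.

\item[(H4)] \emph{Hierarchy paths} (Thm~4.4). Any $x,y\in X$ are joined by a finite sequence, with consecutive terms at distance at most $E$, whose projection to each $\CC W$ is at Hausdorff distance at most $E$ from $[x,y]_W$. In particular, each term $c$ has $d_W(x,c)\le d_W(x,y)+E$.

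\item[(H5)] \emph{Passing up} (Lem.~2.5). For each $\kappa$ there exists $N$ such that, given $N$ distinct domains $V\ne S$ with $d_V(x,y)>E$, one of them is properly nested in a domain $W$ with $d_W(x,y)>\kappa$.

\item[(H6)] \emph{Hulls} (Lem.~6.2, Prop.~6.3). Each nonempty $A\subset X$ is contained in a set $H(A)$ such that, for every $W$, each point of $\pi_W(H(A))$ is within $E$ of some $[a,a']_W$ with $a,a'\in A$. There is an $E$--coarsely Lipschitz map $\mathfrak g:X\to H(A)$ that moves points of $H(A)$ by at most $E$.

\item[(H7)] \emph{Product regions} (Constr.~5.10). For each $V\in\s$ there is a map $\Phi_V:X\times X\to X$ such that $\pi_W\Phi_V(a,b)$ is within $E$ of
\[
\pi_W(a)\ \text{ if }W\nest V,\qquad \pi_W(b)\ \text{ if }W\orth V,\qquad \rho^V_W\ \text{ if }W\in\RR(V).
\]
The image of $\Phi_V$ is the \emph{product region} $P_V$.
\end{enumerate}

The \emph{level} of a domain $W$ is the largest cardinality of a $\nest$--chain with greatest element $W$. We mostly use the distance formula through the next lemma.

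\begin{lemma}\label{lem:compare}
For all $n\ge0$ and $\kappa$ there exists $C$ such that the following holds. If $d_W(x,y)\le\kappa+\sum_{i=1}^nd_W(a_i,b_i)$ for all $W\in\s$, then $d(x,y)\le C+C\sum_{i=1}^nd(a_i,b_i)$.
\end{lemma}

\begin{proof}
If $d_W(x,y)\ge2\kappa+2(n+1)E$, then $d_W(x,y)$ is at most twice the sum of those $d_W(a_i,b_i)$ that are at least $E$. Sum over such $W$ and apply (H3) to both sides.
\end{proof}

We record some well-known properties of product regions.

\begin{lemma}\label{lem:product}
There is a uniform $C$ such that the following hold for every $V\in\s$.
\begin{enumerate}
\item\label{it:lip} The map $\Phi_V$ is $C$--coarsely Lipschitz in each variable, and $d(x,\Phi_V(x,x))\le Cd(x,P_V)+C$ for all $x$.
\item\label{it:near} If $d_V(x,y)>E$, then $d_W(x,\Phi_V(x,x))\le d_W(x,y)+2E$ for all $W$, and
\[
d(x,P_V)\,\le\, d(x,\Phi_V(x,x))\,\le\, Cd(x,y)+C.
\]
\item\label{it:split} If $V\ne S$ is unbounded, then $P_V$ is $C$--quasi-isometric to a product of two unbounded connected graphs.
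\item\label{it:slice} If $V\nest U$ and $x\in X$, then $\Phi_U(\{x\}\times X)$ lies in a finite neighbourhood of $P_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H7) and Lemma~\ref{lem:compare}, the map $\Phi_V$ is uniformly coarsely Lipschitz, and $\Phi_V(x,x)$ is uniformly close to $x$ when $x\in P_V$. This gives \eqref{it:lip}. Item \eqref{it:near} follows from (H2), (H7) and Lemma~\ref{lem:compare}.

For \eqref{it:split}, let $F_1$ and $F_2$ be the images of $\Phi_V(\cdot,o)$ and $\Phi_V(o,\cdot)$. They are uniform coarse retracts of $X$, so they are uniformly quasi-isometric to connected graphs. They are unbounded because $X$ has unbounded products. Comparing projections shows that $\Phi_V:F_1\times F_2\to P_V$ and $x\mapsto(\Phi_V(x,o),\Phi_V(o,x))$ are uniform quasi-inverses.

For \eqref{it:slice}, let $e=\Phi_U(x,b)$. We have $d_W(e,\Phi_V(e,e))\le E$ unless $W\in\RR(V)$. If $W\in\RR(V)$, then $W$ is not orthogonal to $U$, so both $\pi_W(e)$ and $\pi_W\Phi_V(e,e)$ are independent of $b$ up to an error of $2E$. Comparing with the case $b=x$ by Lemma~\ref{lem:compare}, we bound $d(e,\Phi_V(e,e))$ independently of $b$.
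\end{proof}

\begin{notation}
Given a geodesic segment $\gamma\subset\CC V$, we let $u_\gamma:X\to\gamma$ be the composition of $\pi_V$ with a closest-point projection. We write $d_\gamma(x,y)$ for the distance between $u_\gamma(x)$ and $u_\gamma(y)$.
\end{notation}

\subsection{Markov chains}\label{subsec:markov}

For a Markov chain on a finitely generated group $G$, let $w^g_n$ be the position after $n$ steps when starting at $g$. Following \cite{GS}, the chain is \emph{tame} if it satisfies three conditions.
\begin{enumerate}
\item Its jumps have bounded length.
\item There are $C$ and $\varrho<1$ with $\mathbb P[w^g_n=h]\le C\varrho^n$ for all $g,h,n$.
\item For each $h\in G$ there are $\eps_h>0$ and $N_h$ such that every $g$ has $\mathbb P[w^g_n=gh]\ge\eps_h$ for some $n\le N_h$.
\end{enumerate}
Following \cite{GHPS}, it is \emph{quasi-homogeneous} if, for some $\nu$, any element of $G$ can be sent to any other by a bijective $\nu$--quasi-isometry that preserves the transition probabilities. Given a map $\pi:G\to Z$, which will be an orbit map or $\pi_S$, the chain makes \emph{linear progress with exponential decay} in $Z$ if there is $C$ such that
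\[
\mathbb P\big[d_Z(\pi(g),\pi(w^g_n))\ge n/C\big]\,\ge\,1-Ce^{-n/C}\qquad\text{for all }g\text{ and }n.
\]

\section{Detours and chains of product regions}\label{sec:detours}

We begin with an estimate for two pairs of points that travel together in some $\CC V$. It is close to the contraction arguments of \cite{ABD}, but we make no assumption of bounded projections.

\begin{lemma}\label{lem:key}
For each $K$ there exists $D=D(K)$ with the following property. Let $\gamma\subset\CC V$ be a geodesic segment, and let $a,b\in X$ have $d_\gamma(a,b)\ge D$. Let $x,y\in X$ be such that $\pi_V(x)$ and $\pi_V(y)$ are within $K$ of $u_\gamma(a)$ and $u_\gamma(b)$, respectively. Then every $W$ that is not orthogonal to $V$ satisfies
\[
d_W(a,x)\,\le\, d_W(a,b)+d_W(x,y)+D.
\]
\end{lemma}

\begin{proof}
For $D$ large, Lemma~\ref{lem:hyp} says that $[a,b]_V$ passes uniformly close to $u_\gamma(a)$ and $u_\gamma(b)$. This settles the case $W=V$, and we may assume that $d_V(a,b)$ and $d_V(x,y)$ both exceed $E$.

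If $W\in\RR(V)$, then by (H2) both $[a,b]_W$ and $[x,y]_W$ pass within $E$ of $\rho^V_W$, and the inequality follows.

Finally, let $W\pnest V$. By Lemma~\ref{lem:hyp}, the projections of $[a,x]_V$ and $[b,y]_V$ to $\gamma$ stay within a distance depending only on $K$ and $E$ of $u_\gamma(a)$ and $u_\gamma(b)$, respectively. For $D$ large, these two geodesics are therefore more than $2E$ apart, so one of them misses the $E$--neighbourhood of $\rho^W_V$. By (H2), either $d_W(a,x)\le E$ or $d_W(b,y)\le E$. Each of these gives the inequality.
\end{proof}

\begin{definition}[Detour, linked]
Let $R$ be a positive integer and let $\kappa\ge1$. In a connected graph with basepoint $o$, a \emph{$\kappa$--detour at scale $R$} is a path of length at most $\kappa R$ all of whose vertices $x$ satisfy $R/\kappa\le d(o,x)\le\kappa R$. Two subsets are \emph{$\kappa$--linked} if, for all sufficiently large $R$, some $\kappa$--detour at scale $R$ runs from one to the other.
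\end{definition}

We never need to control how large ``sufficiently large $R$'' is. It may depend on all the points, domains and maps under discussion. Only $\kappa$ has to be controlled.

\begin{remark}\label{rem:detour}
Let $f$ be a $K$--quasi-isometric embedding between connected graphs with basepoints. For large $R$, it sends the endpoints of any $\kappa$--detour at scale $R$ to the endpoints of a $\kappa'$--detour at scale $R$, where $\kappa'$ depends only on $\kappa$ and $K$. To see this, join the images of consecutive vertices by geodesics. In particular, $f$ sends $\kappa$--linked sets to $\kappa'$--linked sets.
\end{remark}

\begin{lemma}\label{lem:contract}
Let $\gamma\subset\CC S$ be a geodesic segment.
\begin{enumerate}
\item\label{it:contract} There are uniform constants $C,D$, and a constant $r$ depending on $\gamma$, such that $d_\gamma(a,b)\ge D$ implies $d(o,a)\le Cd(a,b)+r$.
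\item\label{it:detour} For each $\kappa$ there exists $C'$, independent of $\gamma$, such that for all sufficiently large $R$, the endpoints $a,b$ of any $\kappa$--detour at scale $R$ have $d_\gamma(a,b)\le C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $F\subset X$ such that $\gamma$ lies in the $(E+1)$--neighbourhood of $\pi_S(F)$, and let $D=D(E+1)$. If $d_\gamma(a,b)\ge D$, then Lemma~\ref{lem:key} applies with some $x,y\in F$. No domain is orthogonal to $S$, so Lemma~\ref{lem:compare} gives $d(a,x)\le Cd(a,b)+C\diam F+C$ with $C$ uniform. This proves \eqref{it:contract}.

For large $R$, a $\kappa$--detour at scale $R$ can be cut into at most $\lceil4C\kappa^2\rceil$ subpaths of length at most $R/(2C\kappa)$. Once $R>2\kappa r$, item \eqref{it:contract} shows that the endpoints of each subpath have $d_\gamma<D$. This proves \eqref{it:detour}.
\end{proof}

\begin{lemma}\label{lem:transitive}
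For each $\kappa$ there exists $\kappa'$ such that, for any unbounded domain $U\ne S$, two subsets that are $\kappa$--linked to $P_U$ are $\kappa'$--linked to each other.
\end{lemma}

\begin{proof}
For large $R$, we must join any two points of $P_U$ whose distances from $o$ lie in $[R/\kappa,\kappa R]$ by a detour at scale $R$ with controlled constant. By Lemma~\ref{lem:product}\eqref{it:split} and Remark~\ref{rem:detour}, it suffices to do this in a product $F_1\times F_2$ of unbounded connected graphs, with the supremum metric and a basepoint $(o_1,o_2)$.

Pick $c_i\in F_i$ at distance $R$ from $o_i$. Given a point as above, one of its coordinates, say the first, is at distance at least $R/\kappa$ from the basepoint. Move the second coordinate to $c_2$ along a geodesic, and then move the first to $c_1$. This path has length at most $2(\kappa+1)R$ and stays at distance at least $R/\kappa$ from $(o_1,o_2)$. Concatenating two such paths gives the detour.
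\end{proof}

Next we describe pairs of points that are close in $\CC S$. The following lemma is in the spirit of \cite[Cor.~2.9]{BHSasdim}, with extra control on distances that we need in Section~\ref{sec:acyl}.

A \emph{$C$--chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$ with $n\le C$ and $d(x,x_i)\le Cd(x,y)+C$, such that any two consecutive terms either are at distance at most $C$, or lie in a common $P_U$ with $U\ne S$ unbounded.

\begin{lemma}\label{lem:chain}
For each $\kappa$ there exists $C$ such that any $x,y\in X$ with $d_S(x,y)\le\kappa$ are joined by a $C$--chain.
\end{lemma}

\begin{proof}
Call a pair $(x,y)$ \emph{$(j,n,\kappa)$--simple} if $d_W(x,y)\le\kappa$ for all $W$ of level greater than $j$, and for all but at most $n$ domains $W$ of level $j$. Let $\mathcal P(j,n)$ be the statement that for each $\kappa\ge E$ there is $C$ such that every $(j,n,\kappa)$--simple pair is joined by a $C$--chain. The lemma is $\mathcal P(h,0)$, where $h$ is the level of $S$.

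No domain has level $0$, so every $\mathcal P(0,n)$ holds by Lemma~\ref{lem:compare}. By (H5), a $(j,0,\kappa)$--simple pair with $1\le j\le h$ is $(j-1,N,\kappa)$--simple, with $N$ depending only on $\kappa$. Hence $\mathcal P(j,0)$ follows once $\mathcal P(j-1,n)$ is known for all $n$.

It remains to deduce $\mathcal P(j,n)$ from $\mathcal P(j,n-1)$ when $j<h$. Let $(x,y)$ be $(j,n,\kappa)$--simple. We may assume that some $U$ of level $j$ has $d_U(x,y)>\kappa$. Then $U\ne S$, and $U$ is unbounded by (H1). Let $x'=\Phi_U(x,x)$ and $y'=\Phi_U(y,y)$. Both $d_U(x,x')$ and $d_U(y,y')$ are at most $E$. So by Lemma~\ref{lem:product}\eqref{it:near}, the pairs $(x,x')$ and $(y',y)$ are $(j,n-1,\kappa+2E)$--simple, and $d(x,x')$ and $d(y,y')$ are bounded linearly in $d(x,y)$. As $x',y'\in P_U$, we can concatenate chains for these two pairs.
\end{proof}

\section{Taut quasiflats}\label{sec:taut}

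A plane in $\Z^3$ can be moved off itself by a translation, whereas a flat in a product of two trees cannot be pushed away by any coarsely Lipschitz perturbation. The next definition quantifies this. It should be compared with the rigidity conditions of \cite{HKS}, which are phrased in terms of fillings of cycles.

\begin{definition}[Taut]\label{def:taut}
Let $\Omega$ be $\Z^k$ or a ball in $\Z^k$, and let $M:[1,\infty)\to[1,\infty)$ be a function. A map $q:\Omega\to X$ is \emph{$M$--taut} if the following holds for all $L\ge1$, all $m\ge M(L)$, and all $z\in\Z^k$ such that $B=B(z,M(L)m)$ is contained in $\Omega$. If $q':B\to X$ is $L$--coarsely Lipschitz and $d(q(t),q'(t))\le Lm$ for all $t\in B$, then
\[
d\big(q(z),q'(B)\big)\,<\,m.
\]
\end{definition}

The definition refers only to the metric of $X$, and it passes to restrictions to smaller balls.

\begin{lemma}\label{lem:taut-qi}
For all $M$ and $\nu$ there exists $M'$ such that if $q:\Omega\to X$ is $M$--taut and $f:X\to Y$ is a $\nu$--quasi-isometry, then $fq$ is $M'$--taut.
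\end{lemma}

\begin{proof}
Choose a quasi-inverse $g$ and $\lambda=\lambda(\nu)$ such that $f$ and $g$ are $\lambda$--coarsely Lipschitz, and both compositions are within $\lambda$ of the identity. Put $L'=6\lambda^2L$ and $M'(L)=4\lambda M(L')$.

Let $m\ge M'(L)$, and let $q':B(z,M'(L)m)\to Y$ be $L$--coarsely Lipschitz and within $Lm$ of $fq$. Set $m'=m/(2\lambda)$, so that $m'\ge M(L')$. The map $gq'$ is $L'$--coarsely Lipschitz, and it is within $\lambda Lm+2\lambda\le L'm'$ of $q$. Restricting it to $B(z,M(L')m')$, we find $t$ with $d(q(z),gq'(t))<m'$. Hence $d(fq(z),q'(t))<\lambda m'+2\lambda\le m$.
\end{proof}

Taut quasiflats obey a maximum principle. Related statements are the Morse lemma for quasidisks in \cite{HKS} and the proximity of top-dimensional quasiflats to hulls in \cite{BHS3}.

\begin{lemma}\label{lem:maximum}
For all $K$ and $M$ there exist $\Lambda\ge1$ and $C_0$ with the following property. Let $q:\Z^k\to X$ be an $M$--taut $K$--quasiflat, let $R$ be a positive integer, and write
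\[
A_R\,=\,\{t\in\Z^k\,:\,R\le|t|\le\Lambda R\}.
\]
For every $W\in\s$, each point of $\pi_Wq(B(0,R))$ is within $C_0$ of some $[q(s),q(s')]_W$ with $s,s'\in A_R$.
\end{lemma}

\begin{proof}
Put $L=4EK$ and $\Lambda=1+2KM(L)$. Let $H=H(q(A_R))$ and $\mathfrak g:X\to H$ be given by (H6). Let $m$ be the maximum of $d(q(t),H)$ over $t\in B(0,R)$, attained at $z$. It suffices to show that $m<M(L)$, so suppose otherwise.

Since $z$ is within $R$ of $A_R$, we have $m\le2KR$. Hence $B=B(z,M(L)m)$ is contained in $B(0,\Lambda R)=B(0,R)\cup A_R$, and so $d(q(t),H)\le m$ for all $t\in B$. The map $q'=\mathfrak gq$ is $L$--coarsely Lipschitz, and for $t\in B$ we have
\[
d(q(t),q'(t))\,\le\, m+E+(Em+E)\,\le\, Lm.
\]
Tautness gives $d(q(z),q'(B))<m$. As $q'(B)\subset H$, this contradicts the choice of $z$.
\end{proof}

In dimension at least two, the annuli $A_R$ are connected. This has the following consequences.

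\begin{proposition}\label{prop:taut}
For all $K$ and $M$ there exist $C$, $\ell_0$ and $\kappa$ such that every $M$--taut $K$--quasiflat $Q\subset X$ of dimension at least two has these properties.
\begin{enumerate}
\item\label{it:bounded} $\diam\pi_S(Q)\le C$.
\item\label{it:linked} If $V\in\s$ and $\diam\pi_V(Q)\ge\ell_0$, then $Q$ is $\kappa$--linked to $P_V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Q=q(\Z^k)$, and use the notation of Lemma~\ref{lem:maximum}. The sphere $\{|t|=R\}$ is a union of faces of diameter $2R$. Since $k\ge2$, any two faces either meet or both meet a third. So any two points of $A_R$ are joined by a path in $A_R$ of length at most $8\Lambda R$. Such a path is an $8\Lambda$--detour at scale $R$ in $\Z^k$.

For \eqref{it:bounded}, take $t,t'\in\Z^k$ and let $\gamma=[q(t),q(t')]_S$. By Remark~\ref{rem:detour} and Lemma~\ref{lem:contract}\eqref{it:detour}, for large $R$ the set $u_\gamma q(A_R)$ lies in a subsegment $I\subset\gamma$ of length bounded in terms of $K$ and $M$. We may also assume that $t,t'\in B(0,R)$. By Lemmas~\ref{lem:maximum} and~\ref{lem:hyp}, the distances from $u_\gamma q(t)$ and $u_\gamma q(t')$ to $I$ are bounded in terms of $K$ and $M$. These two points are the endpoints of $\gamma$, so we have bounded $d_S(q(t),q(t'))$.

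For \eqref{it:linked}, let $C_1\ge1$ be the constant of Lemma~\ref{lem:product}, and set
\[
\delta=\frac1{4C_1K^2},\qquad N=\lceil16\Lambda/\delta\rceil,\qquad \ell_0=3NE+2C_0+2.
\]
For large $R$, Lemma~\ref{lem:maximum} gives
\[
\ell_0-1\,\le\,\diam\pi_Vq(B(0,R))\,\le\,3\diam\pi_Vq(A_R)+2C_0.
\]
So two points of $A_R$ have images more than $NE$ apart in $\CC V$. Join them by a path in $A_R$ of length at most $8\Lambda R$, and cut it into at most $N$ subpaths of length at most $\delta R$. The endpoints $s,s'$ of some subpath have $d_V(q(s),q(s'))>E$. By Lemma~\ref{lem:product}\eqref{it:near}, for large $R$ we get
\[
d(q(s),P_V)\,\le\, C_1(K\delta R+K)+C_1\,\le\,\frac R{3K}.
\]
Up to an additive error independent of $R$, the distance $d(o,q(s))$ lies between $R/K$ and $K\Lambda R$. Thus, for large $R$, a shortest path from $q(s)$ to $P_V$ is a $2K\Lambda$--detour at scale $R$.
\end{proof}

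\section{Taut boxes in product regions}\label{sec:boxes}

In this section we produce taut maps of large balls. It is important that their quality does not depend on their size.

\begin{definition}[Box]\label{def:box}
Let $\ell$ be a positive integer. A \emph{$K_0$--box of size $\ell$} is a $K_0$--coarsely Lipschitz map $q:B(0,\ell)\to X$, where $B(0,\ell)\subset\Z^k$, for which there are pairwise orthogonal domains $V_1,\dots,V_k$ and geodesics $\gamma_i:[-\ell,\ell]\to\CC V_i$ such that
\begin{enumerate}
\item $\pi_{V_i}q(t)$ is within $K_0$ of $\gamma_i(t_i)$ for all $t$ and $i$;
\item no unbounded domain is orthogonal to all of the $V_i$.
\end{enumerate}
We call the $V_i$ the \emph{directions} of the box.
\end{definition}

The dimension $k$ is at most $E$, but it can be smaller than the rank of $X$.

\begin{proposition}\label{prop:box-taut}
For each $K_0$ there exist $K$ and $M$ such that every $K_0$--box, of any size, is an $M$--taut $K$--quasi-isometric embedding.
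\end{proposition}

\begin{proof}
Let $u_i=\gamma_i^{-1}u_{\gamma_i}$ and $u=(u_1,\dots,u_k):X\to[-\ell,\ell]^k$. There is $C_1=C_1(K_0)$ such that $u$ is $C_1$--coarsely Lipschitz and $|uq(t)-t|\le C_1$ for all $t$. So $q$ is a quasi-isometric embedding, with constant depending only on $K_0$.

Let $D=D(K_0+1)$ be given by Lemma~\ref{lem:key}. Call a bounded set $\Delta\subset X$ \emph{thick} if $\diam u_i(\Delta)>D$ for every $i$. We first show that small thick sets occur only near the box.

\begin{claim*}
There is $C_2=C_2(K_0)\ge1$ such that, if $\Delta$ is thick, $a\in\Delta$ and $z\in B(0,\ell)$, then
\[
d(a,q(z))\,\le\, C_2\big(\diam\Delta+|u(a)-z|+1\big).
\]
\end{claim*}

\begin{subproof}
For each $i$, choose $a_i,b_i\in\Delta$ with $d_{\gamma_i}(a_i,b_i)>D$. Let $x_i$ and $y_i$ be the images under $q$ of points of $B(0,\ell)$ within $1$ of $u(a_i)$ and $u(b_i)$, respectively. If $W$ is not orthogonal to $V_i$, then Lemma~\ref{lem:key} and the triangle inequality give
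\[
d_W(a,q(z))\,\le\, d_W(a,a_i)+d_W(a_i,b_i)+d_W(x_i,y_i)+d_W(x_i,q(z))+D.
\]
If $W$ is orthogonal to every $V_i$, then it is bounded, so $d_W(a,q(z))\le E$. Since $u$ and $q$ are coarsely Lipschitz, each of the $4k$ pairs on the right-hand side is at a distance in $X$ that is bounded linearly in $\diam\Delta+|u(a)-z|$. Now apply Lemma~\ref{lem:compare}.
\end{subproof}

Fix $L\ge1$, and put $J=3C_1L$ and $\eta=1/(4C_2)$. We shall take $M(L)\ge J+2$. Let $m$, $z$ and $q'$ be as in Definition~\ref{def:taut}, and restrict $q'$ to $B'=B(z,s)$, where $s=\lceil(J+1)m\rceil$. The map $w=uq':B'\to\mathbb R^k$ satisfies $|w(t)-t|\le Jm$, and it changes by at most $J$ between points at distance $1$.

Extend $w$ multilinearly over each unit cube of $z+[-s,s]^k$. The extension is continuous, it still satisfies $|w(t)-t|\le Jm$, and its image lies within $J$ of $w(B')$. If $y\in\mathbb R^k$ has $|y-z|\le m$, then $t\mapsto y+t-w(t)$ maps $z+[-s,s]^k$ to itself. By Brouwer's fixed point theorem, $y$ is a value of the extension. Hence
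\begin{equation}\label{eq:cover}
\text{every }y\in\mathbb R^k\text{ with }|y-z|\le m\text{ is within }J\text{ of }w(B').
\end{equation}

Cover $B'$ by at most $N$ subsets $B_j$ of diameter at most $\eta m/L$. Because $s\le(J+2)m$ and $k\le E$, we can take $N$ to depend only on $L$ and $K_0$. If $q'(B_j)$ is not thick, then the $J$--neighbourhood of $w(B_j)$ lies in a coordinate slab of width $D+2J$. When $2\eta m>N(D+2J)$, comparing volumes shows that these slabs cannot cover the cube $\{|y-z|\le\eta m\}$.

For such $m$, it follows from \eqref{eq:cover} that there are $j$ and $t\in B_j$ with $q'(B_j)$ thick and $|w(t)-z|\le\eta m+J$. As $\diam q'(B_j)\le\eta m+L$, the claim gives
\[
d(q'(t),q(z))\,\le\, C_2(2\eta m+L+J+1)\,=\,\frac m2+C_2(L+J+1).
\]
So it suffices to choose $M(L)$ greater than each of $J+2$, $N(D+2J)/(2\eta)$ and $2C_2(L+J+1)$.
\end{proof}

We build boxes one direction at a time. A geodesic in $\CC U$ need not have a uniformly coarsely Lipschitz lift to $X$, but this can be achieved by passing to a smaller domain.

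\begin{lemma}\label{lem:segment}
There is a uniform $K_1$ such that, for every positive integer $\ell$ and every $r$, there exists $r'$ with the following property. If $U$ is unbounded and $d(x,P_U)\le r$, then there are
\begin{itemize}
\item an unbounded domain $V\nest U$ with $d(x,P_V)\le r'$,
\item a geodesic $\gamma:[-\ell,\ell]\to\CC V$, and
\item a $K_1$--coarsely Lipschitz map $\alpha:[-\ell,\ell]\cap\Z\to X$ with $d(x,\alpha(0))\le r'$,
\end{itemize}
such that $\pi_V\alpha(t)$ is within $E$ of $\gamma(t)$ for all $t$.
\end{lemma}

\begin{proof}
We induct on the level of $U$, which is at most $E$. The point $a=\Phi_U(x,x)$ is at a distance from $x$ bounded in terms of $r$. As $U$ is unbounded, there is $y$ with $2\ell+E\le d_U(a,y)\le2\ell+3E$. Then $b=\Phi_U(y,x)$ has $2\ell\le d_U(a,b)\le2\ell+4E$, and $d_W(a,b)\le2E$ for all $W$ not nested in $U$. Let $\beta$ be a hierarchy path from $a$ to $b$.

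Suppose that some $c\in\beta$ has $d_{U'}(a,c)>E$ for some $U'\pnest U$, and take the first such $c$. Then $d_W(a,c)\le E^2+2E$ for all $W\pnest U$, and $d_W(a,c)\le2\ell+5E$ for all other $W$. By Lemma~\ref{lem:compare}, the distance $d(a,c)$ is bounded in terms of $\ell$. By Lemma~\ref{lem:product}\eqref{it:near}, so is $d(a,P_{U'})$. The domain $U'$ is unbounded by (H1), so the inductive hypothesis applies to it.

Otherwise, $\pi_W(\beta)$ has diameter at most $6E$ for every $W\ne U$. By (H3) there is a uniform $C$ such that $d(c,c')\le Cd_U(c,c')+C$ for all $c,c'\in\beta$. Take $V=U$, let $\gamma$ be an initial segment of $[a,b]_U$, and let $\alpha(t)$ be a point of $\beta$ projecting within $E$ of $\gamma(t)$. Then $\alpha$ is uniformly coarsely Lipschitz, and $d(a,\alpha(0))$ is bounded in terms of $\ell$.
\end{proof}

\begin{proposition}\label{prop:box-exists}
There is a uniform $K_0$ such that, for every positive integer $\ell$, there exists $r$ with the following property. If $U\ne S$ is unbounded and $x\in P_U$, then there is a $K_0$--box $q$ of size $\ell$ and dimension at least two, with $d(x,q(0))\le r$, whose first direction is unbounded and nested in $U$.
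\end{proposition}

\begin{proof}
In this proof, \emph{near $x$} means at a distance from $x$ that is bounded in terms of $\ell$. Lemma~\ref{lem:segment} gives $V_1\nest U$, together with $\gamma_1$ and $\alpha_1$.

Suppose that we have found pairwise orthogonal unbounded domains $V_1,\dots,V_j$, with $\gamma_i$ and $\alpha_i$ as in that lemma, such that each $P_{V_i}$ and each $\alpha_i(0)$ is near $x$. Define
\[
\Psi(a_1,\dots,a_j;y)\,=\,\Phi_{V_1}\big(a_1,\Phi_{V_2}(a_2,\dots\Phi_{V_j}(a_j,y)\dots)\big).
\]
Since $j\le E$, Lemma~\ref{lem:product}\eqref{it:lip} shows that $\Psi$ is uniformly coarsely Lipschitz, and that $a=\Psi(x,\dots,x;x)$ is near $x$. Let $\mathfrak D$ be the set of domains orthogonal to all of $V_1,\dots,V_j$. By (H7), the projection of $\Psi(a_1,\dots,a_j;y)$ to $\CC W$ is as follows, up to an error of $E^2$. If $W\in\mathfrak D$, then it is $\pi_W(y)$. Otherwise, let $i$ be least such that $W$ is not orthogonal to $V_i$. Then the projection is $\pi_W(a_i)$ if $W\nest V_i$, and $\rho^{V_i}_W$ if not.

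Assume that $\mathfrak D$ contains an unbounded domain. Then we can choose $y$ so that $b=\Psi(x,\dots,x;y)$ is arbitrarily far from $a$, while $d_W(a,b)\le2E^2$ for all $W\notin\mathfrak D$. By Lemma~\ref{lem:compare}, there is a uniform $\theta$ such that points at distance at least $\theta$ are more than $2E^2+E$ apart in some $\CC W$. On a hierarchy path from $a$ to $b$, pick $c$ with $\theta\le d(a,c)\le\theta+E$, and let $W$ have $d_W(a,c)>2E^2+E$. This $W$ is unbounded, and it lies in $\mathfrak D$ by (H4). By Lemma~\ref{lem:product}\eqref{it:near}, the region $P_W$ is near $x$. Applying Lemma~\ref{lem:segment} to $W$ gives $V_{j+1}\in\mathfrak D$, together with $\gamma_{j+1}$ and $\alpha_{j+1}$.

The process stops at some $j=k\le E$, when $\mathfrak D$ has no unbounded element. We have $k\ge2$ because $X$ has unbounded products. The map $q(t)=\Psi(\alpha_1(t_1),\dots,\alpha_k(t_k);x)$ is uniformly coarsely Lipschitz, $\pi_{V_i}q(t)$ is within $E^2+E$ of $\gamma_i(t_i)$, and $q(0)$ is near $x$.
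\end{proof}

\section{Descent of quasi-isometries}\label{sec:descent}

Everything so far applies to the counterexample of \cite[Ex.~6.12]{GHPS}. The next lemma is the one place in the proof of Theorem~\ref{thmi:descent} where the group is used. Note that it makes no mention of a hierarchical structure.

\begin{lemma}\label{lem:extend}
Let $X$ be a connected, locally finite, vertex-transitive graph. Given $K$, $M$, $k$ and $n$, the following holds for all sufficiently large $\ell$. Every $M$--taut $K$--quasi-isometric embedding of $B(0,\ell)\subset\Z^k$ in $X$ agrees on $B(0,n)$ with an $M$--taut $K$--quasiflat $\Z^k\to X$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $q_i:B(0,\ell_i)\to X$ with $\ell_i\to\infty$. After composing with automorphisms of $X$, we may assume that $q_i(0)$ does not depend on $i$. Since $X$ is locally finite, we can pass to a subsequence such that, for each $t\in\Z^k$, the sequence $q_i(t)$ is eventually equal to some $q(t)$. The map $q$ is a $K$--quasiflat. It is $M$--taut, because each instance of Definition~\ref{def:taut} involves only the restriction of $q$ to a finite ball. But $q_i$ agrees with $q$ on $B(0,n)$ for large $i$, a contradiction.
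\end{proof}

\begin{proposition}\label{prop:flats}
Let $(X,\s)$ be an HHS with unbounded products, where $X$ is a connected, locally finite, vertex-transitive graph. There exist $K$, $M$, $r$ and $\kappa'$ with the following property. For every unbounded $U\ne S$ and every $x\in P_U$, there is an $M$--taut $K$--quasiflat $Q_x$ of dimension at least two that passes within $r$ of $x$ and is $\kappa'$--linked to $P_U$.
\end{proposition}

The order in which the constants are chosen matters, so we list them first.

\begin{constants}\quad
\begin{itemize}
\item $K_0$ is given by Proposition~\ref{prop:box-exists}.
\item $K$ and $M$ are given by Proposition~\ref{prop:box-taut}, applied to $K_0$.
\item $\ell_0$ and $\kappa$ are given by Proposition~\ref{prop:taut}, applied to $K$ and $M$.
\item $n=\lceil\ell_0+K_0\rceil$.
\item $\ell\ge n$ is large enough for Lemma~\ref{lem:extend}, with these $K,M,n$ and every $k\le E$.
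\item $r$ is given by Proposition~\ref{prop:box-exists}, applied to $\ell$.
\end{itemize}
\end{constants}

\begin{proof}[Proof of Proposition~\ref{prop:flats}]
Let $q$ be a $K_0$--box of size $\ell$ given by Proposition~\ref{prop:box-exists}, and let $V\nest U$ be its first direction. By Proposition~\ref{prop:box-taut} and Lemma~\ref{lem:extend}, there is an $M$--taut $K$--quasiflat $Q_x$ that agrees with $q$ on $B(0,n)$. It passes within $r$ of $x$, and $\diam\pi_V(Q_x)\ge2n-2K_0\ge\ell_0$. By Proposition~\ref{prop:taut}\eqref{it:linked}, it is $\kappa$--linked to $P_V$.

The set $\Phi_U(\{x\}\times X)\subset P_U$ is coarsely connected, and it is unbounded because $X$ has unbounded products. So for every large $R$ it contains a point whose distance from $o$ differs from $R$ by a bounded amount. By Lemma~\ref{lem:product}\eqref{it:slice}, the distance from that point to $P_V$ is bounded independently of $R$. Hence $P_U$ is $2$--linked to $P_V$. Since $V\ne S$ is unbounded, Lemma~\ref{lem:transitive} links $Q_x$ to $P_U$ with a constant depending only on $\kappa$.
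\end{proof}

We can now prove the main theorem. Taking Cayley graphs gives Theorem~\ref{thmi:descent}.

\begin{theorem}\label{thm:descent}
Let $(X,\s)$ and $(Y,\mathfrak T)$ be HHSs with unbounded products and maximal domains $S$ and $T$. Suppose that $X$ is quasi-isometric to a connected, locally finite, vertex-transitive graph. For each $\nu$ there exists $\lambda$ such that, for every $\nu$--quasi-isometry $f:X\to Y$, there is a $\lambda$--quasi-isometry $\bar f:\CC S\to\CC T$ with $\pi_Tf$ and $\bar f\pi_S$ at distance at most $\lambda$.
\end{theorem}

\begin{proof}
There is nothing to prove unless $X$ and $Y$ are quasi-isometric. By pulling back the structures along fixed quasi-isometries, we may then assume that both are connected, locally finite, vertex-transitive graphs. In this proof, uniform constants may depend on both structures and on $\nu$.

\begin{claim*}
If $U\in\s\smallsetminus\{S\}$ is unbounded and $x,y\in P_U$, then $d_T(fx,fy)$ is uniformly bounded.
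\end{claim*}

\begin{subproof}
Let $Q_x$ and $Q_y$ be given by Proposition~\ref{prop:flats}. They are uniformly linked by Lemma~\ref{lem:transitive}, and hence so are $fQ_x$ and $fQ_y$, by Remark~\ref{rem:detour}. Let $\gamma=[fx,fy]_T$. Applying Lemma~\ref{lem:contract}\eqref{it:detour} in $Y$, we find $a\in fQ_x$ and $b\in fQ_y$ with $d_\gamma(a,b)$ uniformly bounded.

By Lemma~\ref{lem:taut-qi}, both $fQ_x$ and $fQ_y$ are uniformly taut uniform quasiflats of dimension at least two. They pass uniformly close to $fx$ and $fy$, respectively. So Proposition~\ref{prop:taut}\eqref{it:bounded}, applied in $Y$, gives uniform bounds on $d_T(a,fx)$ and $d_T(b,fy)$. Thus $u_\gamma(a)$ and $u_\gamma(b)$ are uniformly close to the two ends of $\gamma$, and the length of $\gamma$ is uniformly bounded.
\end{subproof}

By the claim and Lemma~\ref{lem:chain}, the distance $d_T(fx,fy)$ is uniformly bounded whenever $d_S(x,y)\le2E+1$. Now let $x,y\in X$ be arbitrary. Subdividing $[x,y]_S$ and using that $\pi_S(X)$ is $E$--dense, we get a sequence
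\begin{equation}\label{eq:lift}
x=x_0,\dots,x_n=y\quad\text{with}\quad n\le d_S(x,y)+1\quad\text{and}\quad d_S(x_i,x_{i+1})\le2E+1.
\end{equation}
It follows that $d_T(fx,fy)\le Cd_S(x,y)+C$ for a uniform $C$.

For $p\in\CC S$, choose $x_p\in X$ projecting within $E$ of $p$, and set $\bar f(p)=\pi_Tf(x_p)$. By the last inequality, $\bar f$ is uniformly coarsely Lipschitz and $\bar f\pi_S$ is uniformly close to $\pi_Tf$. The same argument applies to a quasi-inverse $g$ of $f$. Since $\pi_S$ and $\pi_T$ are coarsely surjective, $\bar f$ and $\bar g$ are uniform quasi-inverses.
\end{proof}

\section{Acylindrical hyperbolicity}\label{sec:acyl}

Left multiplications are isometries of $G$, so Theorem~\ref{thmi:descent} applies to all of them with a single constant. We use this to build an action. The construction of a WPD element parallels \cite[Prop.~7.4]{GHPS}, with Lemma~\ref{lem:contract} replacing the input from an acylindrical action. Recall that a loxodromic element $g$ for an action on a hyperbolic space $Z$ with basepoint $z$ is \emph{WPD} if, for each $\eps$, there is $n$ such that only finitely many group elements move both $z$ and $g^nz$ by at most $\eps$.

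\begin{theorem}\label{thm:action}
Let $G$ be a finitely generated group, and let $(G,\s)$ be an HHS structure with unbounded products. There is a generating set $\Sigma$ of $G$, possibly infinite, such that $Z=\Cay(G,\Sigma)$ has these properties.
\begin{enumerate}
\item\label{it:model} The map $\pi_S:Z\to\CC S$ is a quasi-isometry. In particular, $Z$ is hyperbolic.
\item\label{it:descend} For each $\nu$ there exists $\lambda$ such that every $\nu$--quasi-isometry of $G$ is a $\lambda$--quasi-isometry of $Z$.
\item\label{it:wpd} Every element that is loxodromic on $Z$ is WPD.
\item\label{it:wide} If $G$ is not wide, then some element is loxodromic on $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma=\{x^{-1}y:d_S(x,y)\le2E+1\}$. By \eqref{eq:lift}, this set generates $G$, and $d_Z\le d_S+1$. Every edge of $Z$ has the form $\{gx,gy\}$ with $d_S(x,y)\le2E+1$. Theorem~\ref{thmi:descent} bounds $d_S(gx,gy)$ independently of $g$, $x$ and $y$. This proves \eqref{it:model}, and \eqref{it:descend} then follows from Theorem~\ref{thmi:descent}.

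For \eqref{it:wpd}, let $g$ be loxodromic, fix $\eps$, and let $\gamma=[1,g^n]_S$. If $h$ moves both $1$ and $g^n$ by at most $\eps$ in $Z$, then $u_\gamma(h)$ and $u_\gamma(hg^n)$ are close to the two ends of $\gamma$, with a bound independent of $n$ and $h$. So we can fix $n$ such that every such $h$ has $d_\gamma(h,hg^n)\ge D$, where $D$ is as in Lemma~\ref{lem:contract}\eqref{it:contract}. In the word metric we then have
\[
d(o,h)\,\le\, Cd(h,hg^n)+r\,=\,Cd(1,g^n)+r,
\]
which leaves finitely many possibilities for $h$.

A cobounded action on an unbounded hyperbolic space has a loxodromic element \cite[Prop.~3.2]{CCMT}. So for \eqref{it:wide} we assume that $\CC S$ is bounded and show that $G$ is wide. By Lemma~\ref{lem:chain}, there is $C$ such that any two points of $G$ are joined by a $C$--chain. Let $\mathbf x$ and $\mathbf y$ be points of an asymptotic cone of $G$. Taking a limit of $C$--chains gives points $\mathbf x=\mathbf x_0,\dots,\mathbf x_n=\mathbf y$ of the cone, with $n\le C$. Consecutive points either coincide or lie in a common ultralimit of product regions of unbounded non-maximal domains. By Lemma~\ref{lem:product}\eqref{it:split}, such an ultralimit is bilipschitz to a product of two unbounded geodesic spaces, so it stays path-connected when a point is removed. Hence any point other than the $\mathbf x_i$ is avoided by some path from $\mathbf x$ to $\mathbf y$. In other words, at most $C+1$ points lie on every such path.

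Suppose that the cone has a cut-point. It is homogeneous, so every point is a cut-point. Choose $\mathbf p_0\ne\mathbf p_1$, and inductively choose $\mathbf p_{i+1}$ so that $\mathbf p_i$ separates it from $\mathbf p_{i-1}$. If every path from $\mathbf p_0$ to $\mathbf p_i$ visits $\mathbf p_{i-1}$, then considering a geodesic shows that $d(\mathbf p_0,\mathbf p_{i-1})<d(\mathbf p_0,\mathbf p_i)$ and that $\mathbf p_i$ does not separate $\mathbf p_0$ from $\mathbf p_{i-1}$. So every path from $\mathbf p_0$ to $\mathbf p_{i+1}$ visits $\mathbf p_i$. By induction, the $\mathbf p_i$ are distinct, and every path from $\mathbf p_0$ to $\mathbf p_N$ visits all of $\mathbf p_0,\dots,\mathbf p_N$. For $N>C$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:acyl}]
Let $G$ have an HHS structure with the bounded domain dichotomy. By \cite[Thm~3.7]{ABD}, it has one with unbounded products. If $G$ is not wide, then by Theorem~\ref{thm:action} it acts on a hyperbolic space with a loxodromic WPD element. A group with such an action is virtually cyclic or acylindrically hyperbolic \cite[Thm~1.2]{Osin}.

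Now let $G$ be quasi-isometric to an acylindrically hyperbolic HHG $G'$. Pulling back the structure of $G'$ makes $G$ an HHS with the bounded domain dichotomy. The group $G'$ is not virtually cyclic, and it is not wide \cite{Sisto}. Both properties are quasi-isometry invariants, so $G$ is acylindrically hyperbolic.
\end{proof}

\section{Linear progress and its failure}\label{sec:markov}

\subsection{Quasi-homogeneous chains}

We use the following criterion. We state its second hypothesis at the basepoint, which is the form in which it is used in \cite{GHPS}.

\begin{theorem}[{\cite[Thm~5.1]{GHPS}}]\label{thm:criterion}
Let a finitely generated group $G$ act on a hyperbolic space $Z$, with orbit map $\pi$. Suppose that
\begin{enumerate}
\item some element of $G$ is loxodromic and WPD;
\item for each $\nu$ there is $\lambda$ such that, for every $\nu$--quasi-isometry $f$ of $G$, some $\lambda$--quasi-isometry $\bar f$ of $Z$ has $\bar f\pi$ within $\lambda$ of $\pi f$;
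\item $\pi$ sends Morse geodesics to quasigeodesics, with constants depending only on the Morse gauge.
\end{enumerate}
Then every tame quasi-homogeneous Markov chain on $G$ makes linear progress with exponential decay in $Z$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmi:progress}]
By Theorem~\ref{thmi:descent} applied to the identity map, the conclusion does not depend on the choice of structure with unbounded products. So we may use the one produced by \cite[Thm~3.7]{ABD}. For that structure, $\pi_S$ sends Morse geodesics to quasigeodesics with constants depending only on the gauge \cite[Cor.~6.2]{ABD}; see also \cite[Thm~A.5]{GHPS}. Since $G$ is not wide, the space $Z$ of Theorem~\ref{thm:action} satisfies all three hypotheses of Theorem~\ref{thm:criterion}. We conclude by Theorem~\ref{thm:action}\eqref{it:model}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmi:example}}

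Let $A=\langle a_1,a_2\rangle$ and $B=\langle b_1,b_2\rangle$ be free groups, let $H=A\times B$, and let
\[
G\,=\,\big\langle H,s,t\ \big|\ [s,a_1],\ [s,a_2],\ [t,b_1],\ [t,b_2]\big\rangle.
\]
This is a right-angled Artin group on six generators whose defining graph is not a join. It is therefore an acylindrically hyperbolic HHG \cite{BHS1,Osin}. Let $d$ be the metric of the standard Cayley graph, which has degree $12$.

The cosets of $H$ are the vertices of the Bass--Serre tree of this double HNN extension. We root the tree at $H$, so every other coset has a \emph{parent}. The idea is to let the walk move towards the parent in one factor of $A\times B$, while it spreads out quickly in the other.

\medskip\textbf{The graph.}
Suppose that $gH\ne H$. Its parent has the form $k\tau H$, with $k\in gH$ and $\tau\in\{s^{\pm1},t^{\pm1}\}$. Let $F=F(gH)$ be whichever of $A$ and $B$ commutes with $\tau$. The subgroup $kFk^{-1}$ preserves the parent, and it equals $gFg^{-1}$ because $F$ is normal in $H$. Hence
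\begin{equation}\label{eq:parallel}
\text{the distance to the parent of }gH\text{ is constant on }gF.
\end{equation}
Set $F(H)=A$. The sets $gF(gH)$ partition $G$ into $4$--regular trees, and we root each of these at an arbitrary vertex. Fix an integer $m\ge2$. For each $g\in G$, choose a set $\mathcal D(g)$ of $3^m$ descendants of $g$ in its tree, all at distance $m$ from $g$. The sets $\mathcal D(g)$ are pairwise disjoint.

For $g\notin H$, let $\sigma(g)$ be a neighbour of $g$ that is one step closer to the parent of $gH$. Cosets of $H$ are convex in the Cayley graph, and each separates its children from its parent. So $\sigma(g)$ lies in $gH$ or in its parent. For $g\in H$, let $\sigma(g)=g$.

Form a graph $\Gamma$ from the Cayley graph by adding an edge from $g$ to $\sigma(g')$ for each $g\in G$ and each $g'\in\mathcal D(g)$. We allow multiple edges, and we call these $3^m$ edges \emph{outgoing at $g$}. Each point has at most $13$ preimages under $\sigma$, and each of those lies in at most one $\mathcal D(g)$. So at most $13+12=25$ of the edges at any vertex are not outgoing there. Every edge of $\Gamma$ joins points at distance at most $m+1$, lying in equal or adjacent cosets of $H$.

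Let $(w_n^g)$ be the simple random walk on the undirected graph $\Gamma$. At each step, it takes an outgoing edge with probability at least $1-\eps$, where $\eps=25\cdot3^{-m}$.

\medskip\textbf{Tameness.}
The jumps are bounded. The graph $\Gamma$ has bounded degree and contains the Cayley graph, which gives the third condition. For the same reason, and because $G$ is non-amenable, $\Gamma$ has positive Cheeger constant. So the transition operator has norm $\varrho<1$ on $\ell^2(\Gamma,\deg)$ \cite[Thm~10.3]{Woess}, and $\mathbb P[w^g_n=h]\le(\deg h/\deg g)^{1/2}\varrho^n$.

\medskip\textbf{Drift towards $H$.}
We use a Foster--Lyapunov argument. Let $\lambda=2m+3$, so that
\[
(m+1)\sum_{0\le i<j}\lambda^i\,\le\,\frac{\lambda^j}2\qquad\text{for all }j\ge0.
\]
Given $g\in G$, let $H=H_0,\dots,H_j=gH$ be the geodesic in the Bass--Serre tree, and define
\[
\varphi(g)\,=\,\sum_{0\le i<j}\lambda^i\,d(g,H_i).
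\]
Consider an edge of $\Gamma$ from $g$ to $h$. The cosets appearing in $\varphi(h)$ are among $H_0,\dots,H_j$, and $d(g,H_j)=0$. Therefore
\[
\varphi(h)-\varphi(g)\,\le\,(m+1)\sum_{0\le i\le j}\lambda^i\,\le\,\frac{\lambda^{j+1}}2.
\]
Now suppose that the edge is outgoing at $g$. If $j=0$, then $h\in H$ and $\varphi$ does not change. If $j\ge1$, then $h\in H_j\cup H_{j-1}$, and $d(h,H_{j-1})=d(g,H_{j-1})-1$ by \eqref{eq:parallel}. In this case
\[
\varphi(h)-\varphi(g)\,\le\,-\lambda^{j-1}+(m+1)\sum_{0\le i<j-1}\lambda^i\,\le\,-\frac{\lambda^{j-1}}2.
\]

Choose $m$ so large that $\eps(1+\lambda^2)\le\frac12$ and $2\eps\lambda\le\eta$. From a point of $H$, the expected change of $\varphi$ in one step is at most $\eps\lambda/2$. From any other point it is at most
\[
\frac{\lambda^{j-1}}2\big(-(1-\eps)+\eps\lambda^2\big)\,\le\,-\frac14.
\]
Since $\varphi(1)=0$, summing over the first $N$ steps gives
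\[
0\,\le\,\mathbb E\big[\varphi(w^1_N)\big]\,\le\,\frac{N\eps\lambda}2-\frac14\sum_{n=0}^{N-1}\mathbb P\big[w^1_n\notin H\big].
\]
Hence $\sum_{n<N}\mathbb P[w^1_n\notin H]\le2\eps\lambda N\le\eta N$, which is the required estimate.

\medskip\textbf{No linear progress.}
The group $H$ is a direct product of two infinite groups, so it is neither virtually cyclic nor acylindrically hyperbolic \cite[\S7]{Osin}. By \cite[Thm~1.1]{Osin}, it has bounded orbits in every acylindrical action of $G$ on a hyperbolic space. Linear progress in such a space would force $\mathbb P[w^1_n\in H]\to0$, contradicting the estimate when $\eta<1$. This applies in particular to $\CC S$ for any HHG structure on $G$, as that action is acylindrical \cite[Thm~14.3]{BHS1}. \qed

\end{document}
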